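\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Wcal}{\mathcal{W}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\minrank}{minrank}

\title{Inapproximability of the Promise Rank Problem via Pascal's Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guruswami, Ren and Tang showed that, unless NP has subexponential algorithms, one cannot efficiently tell whether a space of $N\times N$ matrices over $\F_{2^r}$ contains a matrix of rank $1$ or has no nonzero matrix of rank at most $N^{c/\log\log N}$, for some constant $c>0$. We give a short, self-contained proof of their theorem which works over every finite field.

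\smallskip
The reduction maps a \textsc{3Sat} formula of size $n$ to a space of $n^d\times n^d$ matrices, with a rank gap of $1$ versus $\binom{2d}{d}$. Soundness is a single induction: unsatisfiability exposes a zero block in the matrix, and the zero block makes the rank bounds add up as in Pascal's triangle.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

For a linear space $\Lcal\subseteq\F^{N\times N}$, let $\minrank(\Lcal)$ be the least rank of a nonzero member of $\Lcal$, or $\infty$ if there is none. The promise rank problem asks for a nonzero member of small rank when $\minrank(\Lcal)$ is known to be $1$.

Without the promise, this is the minimum distance problem for rank-metric codes. It inherits the inapproximability of Hamming minimum distance \cite{DMS03}, because a codeword can be written along the diagonal of a matrix. Those instances have large rank even in the YES case, however. The rank-one promise comes instead from linearizing quadratic equations, where a solution $x$ becomes the matrix $xx^\top$. This is the starting point of the PCP-free hardness results for codes and lattices in \cite{BGLR25}.

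Guruswami, Ren and Tang \cite{GRT26} obtained a gap of $1$ versus $k$ from \textsc{3Sat} in time $n^{O(\log k)}$ over every fixed field $\F_{2^r}$. Their proof adapts the superposition soundness of Khot and Saket \cite{KS14}, whose main input is a correlation bound resting on Reed--Muller testing \cite{DG15}. It then uses a decomposition into symmetric rank-one matrices, a separate argument for decompositions whose vectors sum to zero, and a descent from $\F_{2^r}$ to $\F_2$. They also give a more direct reduction over any finite field, but it takes time $n^{O(k)}$ and so yields only gaps below $\log N$.

We give an elementary $n^{O(\log k)}$-time reduction that uses none of these tools and does not depend on the characteristic. It proves the following theorem.

\begin{theorem}
\label{thm:main}
Fix a finite field $\F$. Consider the problem of deciding, from a basis of a space $\Lcal\subseteq\F^{N\times N}$, which of the following holds:
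\begin{itemize}[itemsep=0pt]
\item (YES) $\minrank(\Lcal)=1$;
\item (NO) $\minrank(\Lcal)>\gamma$.
\end{itemize}
This problem has no polynomial-time algorithm
\begin{enumerate}[label=\textup{(\alph*)},itemsep=0pt]
\item for any constant $\gamma>1$, if $\mathsf{NP}\ne\mathsf{P}$;
\item for $\gamma=2^{(\log N)^{1-\epsilon}}$ with any constant $0<\epsilon<1$, if $\mathsf{NP}\nsubseteq\mathsf{DTIME}(2^{\log^{O(1)}n})$;
\item for $\gamma=N^{c/\log\log N}$ with some constant $c>0$, if $\mathsf{NP}\nsubseteq\bigcap_{\delta>0}\mathsf{DTIME}(2^{n^\delta})$.
\end{enumerate}
\end{theorem}

The case $\F=\F_{2^r}$ is the main theorem of \cite{GRT26} (Theorem~1.1 there). The general case strengthens their Theorem~1.2, and it gives the extension to all finite fields that they leave for a later version at the end of their Section~3. Section~\ref{sec:construction} contains the reduction and its analysis, and Appendix~\ref{app:corollaries} chooses the parameters for (a)--(c).

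\paragraph{Related work and sources of ideas.}
The plan of using moment matrices of degree $O(\log k)$ comes from \cite{GRT26}. Our matrices are a homogeneous form of theirs, with equations in the style of Sherali and Adams \cite{SA90}, applied to Karp's encoding of satisfiability as a graph problem \cite{Karp72}. A binomial rank bound also appears in \cite{GRT26}. There it comes from a permutation submatrix and is strong only once all low-degree moments are known to vanish, which is what superposition soundness is used to show.

Two later papers construct related rank gaps. In their work on unique shortest vectors, Kudria and Luo \cite{KL26} also arrange constrained symmetric tensors as matrices, with rank one in the YES case. The NO-case bound stated in their overview is linear in the order of the tensor, whereas Theorem~\ref{thm:main} needs an exponential one. Hair and Sahai \cite{HS26} combine moment matrices with rank condensers to get polylogarithmic gaps in randomized polynomial time over exponentially large prime fields. That result is incomparable with Theorem~\ref{thm:main}.

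Adding ranks along blocks is a standard device. For example, it shows that minimum rank is supermultiplicative under tensor products when one of the two spaces is diagonal, although this fails for general spaces \cite[Lemma~3.13 and Example~3.14]{BCLSZ23}. Our contribution is to extract a suitable block structure from unsatisfiability at every step of an induction (Lemmas~\ref{lem:conflict} and~\ref{lem:pascal}).

\subsection{Proof overview}

A formula is satisfiable when one can pick a literal from each clause without picking two opposite literals. Say that two literal occurrences \emph{conflict} if they are opposite or lie in the same clause. If $z$ is the indicator vector of a valid choice, then $zz^\top$ has three linear properties. It is symmetric, it vanishes at conflicting pairs, and the rows belonging to a clause have the same sum for every clause.

Now take any nonzero matrix with these properties, and look at the labels of its nonzero rows. If no two of them conflict, then each clause has at most one nonzero row. Nothing can cancel in the row sums, so each clause has exactly one, and these rows give a satisfying assignment. For an unsatisfiable formula there must therefore be a nonzero row $u$ and, by symmetry, a nonzero column $v$ that cross in a zero entry. This forces rank at least $2$.

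To amplify the gap, we impose the same three properties on tensors with $a+b$ indices, and use $a$ indices for the rows and $b$ for the columns. Row $u$ and column $v$ become groups of rows and columns that cross in a zero block. Each group is a nonzero matrix of the same kind with one index fewer. The least possible rank $\rho(a,b)$ thus satisfies
\[
\rho(a,b)\ge\rho(a-1,b)+\rho(a,b-1),
\]
and so it is at least $\binom{a+b}{a}$.

\section{Preliminaries}
\label{sec:prelim}

Logarithms are in base $2$. Let $\varphi$ be a 3CNF formula with $m\ge1$ clauses, each having three literals (repetitions are allowed). Let $V_j$ be the set of the three literal occurrences in clause $j$, let $V$ be the disjoint union of $V_1,\dots,V_m$, and put $n=|V|=3m$. Two distinct elements of $V$ \emph{conflict} if they lie in the same $V_j$ or if one literal is the negation of the other.

\begin{fact}[\cite{Karp72}]
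\label{fact:karp}
The formula $\varphi$ is satisfiable if and only if some conflict-free set $S\subseteq V$ meets every $V_j$.
\end{fact}

\begin{proof}
Given a satisfying assignment, pick one true occurrence from each clause. Conversely, a conflict-free set contains no opposite literals, so all its literals can be made true.
\end{proof}

A \emph{tensor of order $t\ge0$} is a function $T:V^t\to\F$, where $V^0$ consists of the empty tuple. It is \emph{symmetric} if its value is unchanged by permuting its arguments. For $t\ge1$ and $u\in V$, the \emph{slice} $T_u$ is the tensor of order $t-1$ given by $T_u(w)=T(u,w)$. For $a+b=t$, the \emph{flattening} $M_{a,b}(T)$ is the matrix
\[
M_{a,b}(T):=\bigl(T(x,y)\bigr)_{x\in V^a,\;y\in V^b}.
\]
We need one standard inequality about rank.

\begin{fact}
\label{fact:block}
Over any field, $\rank\begin{pmatrix}0&B\\ C&D\end{pmatrix}\ge\rank B+\rank C$.
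\end{fact}

\begin{proof}
Take nonsingular submatrices $B'$ of $B$ and $C'$ of $C$ of the largest possible orders. Their rows and columns together select a square submatrix with determinant $\pm\det B'\det C'\ne0$.
\end{proof}

\section{An \texorpdfstring{$n^{O(\log k)}$}{n\^{}O(log k)} Construction over Any Finite Field}
\label{sec:construction}

The reduction behind Theorem~\ref{thm:main} has the following guarantees.

\begin{theorem}
\label{thm:gap}
Fix a finite field $\F$. Given a 3CNF formula $\varphi$ with $n$ literal occurrences and an integer $d\ge1$, one can compute, deterministically and in time $n^{O(d)}$, a basis of a space
\[
\Lcal\subseteq\F^{N\times N},\qquad N=n^d,
\]
such that:
\begin{itemize}[itemsep=0pt]
\item (YES) if $\varphi$ is satisfiable, then $\minrank(\Lcal)=1$;
\item (NO) if $\varphi$ is unsatisfiable, then $\minrank(\Lcal)\ge\binom{2d}{d}$.
\end{itemize}
\end{theorem}

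Since $\binom{2d}{d}\ge2^d$, taking $d=\lceil\log(k+1)\rceil$ gives a gap of $1$ versus more than $k$ in time $n^{O(\log k)}$. It makes no difference here whether $n$ counts occurrences or variables, as the two are polynomially related once repeated clauses and unused variables are deleted.

We define the space and check completeness in Section~\ref{sec:space}, and prove soundness in Section~\ref{sec:pascal}.

\subsection{The tensor subspace}
\label{sec:space}

For $t\ge0$, let $\Wcal_t$ be the linear space of symmetric tensors $T$ of order $t$ that satisfy two kinds of constraints.
\begin{enumerate}[label=(\arabic*)]
\item \emph{Conflict constraints:} $T(w)=0$ whenever two entries of $w$ conflict.
\item \emph{Clause constraints} (for $t\ge1$): $\displaystyle\sum_{u\in V_1}T_u=\sum_{u\in V_2}T_u=\dots=\sum_{u\in V_m}T_u$.
\end{enumerate}
The output of the reduction is\footnote{If the zero space is not an allowed instance, output the span of the identity matrix whenever $\Lcal=\{0\}$. This happens only for unsatisfiable formulas, which have $n\ge6$, so the identity has rank $n^d\ge\binom{2d}{d}$.}
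\[
\Lcal:=\{M_{d,d}(T):T\in\Wcal_{2d}\}.
\]

For completeness, suppose $\varphi$ is satisfiable. Take $S$ as in Fact~\ref{fact:karp}; it meets each $V_j$ exactly once. Let $T$ be the indicator function of $S^{2d}$. It is symmetric, and it satisfies (1) because $S$ is conflict-free. It satisfies (2) because each of the $m$ sums is the indicator function of $S^{2d-1}$. The matrix $M_{d,d}(T)$ is the indicator of the nonempty rectangle $S^d\times S^d$, so it has rank $1$.

\subsection{Bounding the rank by Pascal's rule}
\label{sec:pascal}

The first lemma is the only place where unsatisfiability is used.

\begin{lemma}[Conflicting slices]
\label{lem:conflict}
Suppose $\varphi$ is unsatisfiable, $t\ge1$, and $0\ne T\in\Wcal_t$. Then there are conflicting $u,v\in V$ such that $T_u$ and $T_v$ are nonzero members of $\Wcal_{t-1}$.
\end{lemma}

\begin{proof}
Every slice $T_u$ lies in $\Wcal_{t-1}$. Indeed, it inherits symmetry and (1) directly. For $t\ge2$ it inherits (2) as well, because $\sum_{v\in V_j}T_u(v,w)=\sum_{v\in V_j}T_v(u,w)$ does not depend on $j$.

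Let $S=\{u\in V:T_u\ne0\}$, which is nonempty, and suppose that $S$ is conflict-free. Then $S$ has at most one element in each $V_j$, so $\sum_{u\in V_j}T_u$ is nonzero exactly when $S$ meets $V_j$. By (2) these sums are all equal. Since $S$ meets some $V_j$, it therefore meets every $V_j$. By Fact~\ref{fact:karp}, $\varphi$ is satisfiable, a contradiction.
\end{proof}

\begin{lemma}[Binomial rank bound]
\label{lem:pascal}
Suppose $\varphi$ is unsatisfiable, $a,b\ge0$, and $0\ne T\in\Wcal_{a+b}$. Then
\[
\rank M_{a,b}(T)\ge\binom{a+b}{a}.
\]
\end{lemma}

\begin{proof}
We use induction on $a+b$. If $a=0$ or $b=0$, the claim is that a nonzero matrix has rank at least $1$.

Otherwise take $u,v$ from Lemma~\ref{lem:conflict}. The rows of $M_{a,b}(T)$ whose label begins with $u$ form the matrix $M_{a-1,b}(T_u)$. By the symmetry of $T$, the columns whose label begins with $v$ form the matrix $M_{a,b-1}(T_v)$. Since $u$ and $v$ conflict, (1) says that these rows and columns cross in a zero block. Listing them first, we get
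\[
M_{a,b}(T)=\begin{pmatrix}0&B\\ C&D\end{pmatrix},
\qquad
\begin{pmatrix}0&B\end{pmatrix}=M_{a-1,b}(T_u),
\qquad
\begin{pmatrix}0\\ C\end{pmatrix}=M_{a,b-1}(T_v).
\]
Fact~\ref{fact:block} and the induction hypothesis for $T_u$ and $T_v$ now give
\[
\rank M_{a,b}(T)\ge\rank B+\rank C
\ge\binom{a+b-1}{a-1}+\binom{a+b-1}{a}=\binom{a+b}{a}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
The YES case was checked in Section~\ref{sec:space}, and the NO case is Lemma~\ref{lem:pascal} with $a=b=d$. Symmetry only needs to be imposed for the $2d-1$ adjacent transpositions, so $\Wcal_{2d}$ is defined by $O(d\,n^{2d})$ homogeneous linear equations in $n^{2d}$ unknowns. Gaussian elimination finds a basis in time $n^{O(d)}$.
\end{proof}

\begin{remark}[Infinite fields]
The two lemmas hold over every field, and the equations have coefficients in $\{0,1,-1\}$. A basis can therefore be computed over the prime subfield. Hence Theorems~\ref{thm:main} and~\ref{thm:gap} also hold over $\mathbb Q$, $\mathbb R$ and $\mathbb C$, with $\Lcal$ given by a rational basis.
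\end{remark}

\appendix
\section{Proof of the Inapproximability Statements}
\label{app:corollaries}

The parameter choices are routine and are of the same kind as in \cite[Appendix~A]{GRT26}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $d\ge2$ we have $\binom{2d}{d}=\prod_{i=1}^d\frac{d+i}{i}>2^d$. So suppose we choose $d\ge2$ such that $\gamma\le2^d$ when $N=n^d$. By Theorem~\ref{thm:gap}, a polynomial-time algorithm for the gap $\gamma$ then decides \textsc{3Sat} in time $n^{O(d)}$. Recall that $n\ge3$ and that \textsc{3Sat} is NP-complete.

\smallskip
(a) Take $d=\lceil\gamma\rceil$. The running time is polynomial, so $\mathsf{NP}=\mathsf{P}$.

\smallskip
(b) Fix an integer $s\ge1/\epsilon$ and take $d=\lceil\log n\rceil^s$. Then $\log n\le d^{\epsilon}$, so
\[
\log\gamma=(d\log n)^{1-\epsilon}\le d^{(1+\epsilon)(1-\epsilon)}\le d.
\]
The running time is $2^{O(\log^{s+1}n)}$, so $\mathsf{NP}\subseteq\mathsf{DTIME}(2^{\log^{O(1)}n})$.

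\smallskip
(c) Suppose that for every integer $s\ge1$ there is a polynomial-time algorithm for $c=1/s$. Take $d=\lceil n^{c}\rceil$. Then $\log\log N\ge\log d\ge c\log n$, so
\[
\log\gamma=\frac{c\,d\log n}{\log\log N}\le d.
\]
Thus \textsc{3Sat} can be decided in time $2^{O(n^{1/s}\log n)}$ for every $s$. Each language in $\mathsf{NP}$ reduces to \textsc{3Sat} with polynomial blowup, so by taking $s$ large we place it in $\mathsf{DTIME}(2^{n^\delta})$ for any given $\delta>0$. This contradicts the assumption in (c). Hence some constant $c=1/s$ admits no polynomial-time algorithm.
\end{proof}

\end{document}
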